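# Cutoff for the Glauber dynamics of the Ising model on regular trees up to the reconstruction threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the heat-bath Glauber dynamics for the Ising model on the complete $b$-ary tree has total variation cutoff whenever $b\tanh^2\beta<1$. This is the whole range of temperatures in which the relaxation time is bounded, and it ends at the reconstruction threshold. Cutoff was previously known for $\beta$ below a small constant times $1/b$, inside the uniqueness region. The cutoff occurs when the sum of the squared magnetizations from the all-plus state drops to one.

## 1. Introduction

A central theme in the study of the Glauber dynamics is how its speed of convergence reflects the phases of the underlying spin system. The sharpest form of fast convergence is *cutoff*: the distance to equilibrium falls from near one to near zero in a negligible fraction of the mixing time. Peres proposed that natural reversible chains should have cutoff when their mixing time is much larger than their relaxation time. For the Ising model on transitive graphs this is a conjecture in [10]. The regular tree is a basic test of the general principle [13], since its balls grow exponentially and its dynamics stays fast well after the Gibbs measure ceases to be unique. We confirm the principle on the tree wherever the relaxation time is bounded.

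Fix $b\ge2$ and $\beta>0$, and put $\theta=\tanh\beta$. Let $T_h$ be the complete $b$-ary tree of height $h$. The Ising model with free boundary is the measure
$$\mu_h(\sigma)\propto\exp\Big(\beta\sum_{uv\in E(T_h)}\sigma_u\sigma_v\Big),\qquad \sigma\in\{\pm1\}^{T_h}.$$
Its continuous-time Glauber dynamics $(X_t)$ is defined as follows:

- Each vertex has an independent Poisson clock of rate one.
- When its clock rings, a vertex resamples its spin from $\mu_h$ conditioned on the other spins.

The mixing time $T_{\rm mix}(\varepsilon)$ is the first time at which the law of $X_t$ is within total variation distance $\varepsilon$ of $\mu_h$, for every initial state.

The tree has two static transitions. The infinite-volume Gibbs measure is unique exactly when $b\theta\le1$. A typical configuration at distant levels carries vanishing information about the root exactly when $b\theta^2\le1$ [3, 8]. The dynamics follows the second transition, which is called the reconstruction threshold. Berger, Kenyon, Mossel and Peres [2] showed that the relaxation time is bounded if and only if $b\theta^2<1$. Martinelli, Sinclair and Weitz [14] proved a uniform log-Sobolev inequality in that range. At the threshold, Ding, Lubetzky and Peres [6] showed that the mixing and relaxation times are polynomial in $h$.

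Less is known about cutoff. Lubetzky and Sly established it on lattices and other graphs of subexponential growth, under strong spatial mixing or log-Sobolev hypotheses [11, 12]. They later used information percolation to treat every graph of maximum degree $\Delta$ when $\beta\Delta$ is below an absolute constant [13]. This gave the first cutoff result for the Ising model on a regular tree. Pedrotti and Salez [16, 17] obtained cutoff from curvature, again for $\beta$ of order $1/\Delta$. These results on general graphs lie inside the uniqueness region, while the reconstruction threshold has order $1/\sqrt b$.

Beyond uniqueness there is a new obstacle. Started from all plus, the upper part of the tree stays magnetized until the influence of the free leaves has climbed to it. Part of the system is therefore far from equilibrium for a time comparable to the mixing time. Our main result shows that the cutoff location found in [13] is nevertheless correct.

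Let $m_v(t)$ be the expectation of $X_t(v)$ from the all-plus state, and let
$$t_{\rm mag}=\inf\Big\{t:\sum_v m_v(t)^2\le1\Big\}.$$

**Theorem 1.** *If $b\theta^2<1$, then for every fixed $0<\varepsilon<1$,*
$$T_{\rm mix}(\varepsilon)=(1+o(1))\,t_{\rm mag}\qquad\text{as }h\to\infty.$$
*In particular, the dynamics has cutoff.*

**Remark.** The proof gives the same asymptotics for the mixing time from the all-plus state and for the worst-case $L^2$ mixing time.

We can describe the location further. Let $\lambda_j$ be the spectral gap of the dynamics on $T_j$, and put
$$\lambda=\inf_j\lambda_j>0,\qquad c_*=\frac{\ln b}{2\lambda}.$$
Let $r_j(t)$ be the magnetization at the root of $T_j$ from the all-plus state. For $j\le h$, define
$$a_j=\inf\{t:r_j(t)\le1/h\},\qquad U_j=\max_{i\le j}\{a_i+(j-i)c_*\}.$$

**Theorem 2.** *If $b\theta^2<1$, then $t_{\rm mag}=U_h+o(h)$. If $b\theta\le1$, then $t_{\rm mag}=c_*h+o(h)$.*

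**Remark.** Roughly, $a_i$ is the time at which the vertices of height $i$ lose their magnetization. The term $(h-i)c_*$ is the further time needed for the combined bias of these $b^{h-i}$ vertices to become undetectable.

## 2. Proof overview

We assume $b\theta^2<1$ throughout. For a law $\nu$, we write $\|\nu\|_p$ for the $L^p$ norm of its density with respect to the relevant equilibrium measure.

### 2.1. Upper bounds

Let $\mu_j^+$ be the Ising measure on $T_j$ when the root has an extra parent frozen to plus. Let $\nu_{j,t}$ be the law at time $t$ of its dynamics from the all-plus state, and set
$$t_j=\inf\{t:\|\nu_{j,t}\|_2\le2\}.$$
The frozen parent makes these times suitable for induction on the height. The first step shows that it causes no first-order delay.

**Theorem 3.** *Uniformly in $j\le h$, we have $t_j\le U_j+o(h)$. If $b\theta\le1$, then $t_j\le c_*j+o(h)$.*

Once the top of the tree is near equilibrium, each extra level costs time about $c_*$. Before then, the top is in the plus phase, which screens the frozen parent from the rest of the tree. This is proved in Section 4.

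The second step passes to arbitrary initial states. Let $\hat t_j$ be the first time at which the free dynamics on $T_j$ has $L^2$ norm at most $2$ from every initial state.

**Theorem 4.** $\hat t_h\le\max_{j\le h}t_j+O(h^{4/5}\ln h)$.

The monotone coupling does not give this, since many vertices can still disagree at the mixing time. We instead cut the tree into forests and compare each forest with a copy started from all minus. The two copies agree near their roots, and hypercontractivity shows that their deep disagreements cannot be detected. This use of hypercontractivity follows the idea of Benjamini, Kalai and Schramm [1]. The proof is in Sections 6 and 7.

### 2.2. Lower bound

At time about $U_{h'}$, the tree $T_{h'}$ is still at distance $e^{-o(h)}$ from equilibrium. A slightly taller tree contains exponentially many nearly independent copies of it, so that tree is at distance near one. Amplification by copies goes back to Dekking and Host [4], and was used for kinetically constrained models on trees in [9]. We carry it out in Section 5.

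## 3. Technical preliminaries

Constants $C,c>0$ depend only on $b$ and $\beta$, and $h$ is large. The root is $o$, and $|v|$ is the depth of $v$. We write $x^{v\pm}$ for $x$ with its spin at $v$ set to $\pm1$, and
$$\nabla_vg(x)=g(x^{v+})-g(x^{v-}),\qquad \Lambda_\psi(x)=\sum_v\psi_vx_v.$$
The Euclidean norm of $\psi$ is $|\psi|$.

**Graphical construction.** Every ring carries an independent uniform *mark*. The new spin is plus when the mark is at most its conditional probability of being plus. This couples all initial states monotonically. For some $\kappa>0$, a mark below $\kappa$ forces plus and a mark above $1-\kappa$ forces minus, whatever the neighbors are.

A disagreement can cross a path of length $l$ in time $s$ only if the clocks on the path ring in order. This has probability at most $s^l/l!$. We call this bound *finite speed*.

**Hypercontractivity.** The spectral gap and log-Sobolev constant on $T_j$ are bounded below uniformly in $j$ and in the boundary condition, fixed or free [14, Theorems 1.1 and 1.2]. A bounded field at the root changes them by bounded factors. Hence, by [5], there is $\alpha>0$ such that each of these semigroups has gap at least $\alpha$ and satisfies
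$$\|P_tg\|_{p'}\le\|g\|_p\qquad\text{if }p'-1\le e^{\alpha t}(p-1).\tag{1}$$
The same holds for their products. Interpolation between $L^1$ and $L^{1+1/K}$ then gives, for $K\ge2$,
$$\|\nu\|_{1+1/K}\le e^K\quad\Longrightarrow\quad\|\nu P_t\|_4\le2\ \text{ for }t\ge C\ln K.\tag{2}$$
The Dirichlet form is comparable to $\sum_v\|\nabla_vg\|_2^2$, so $\operatorname{Var}(\Lambda_\psi)\le C|\psi|^2$.

**Censoring.** Call a law *monotone* if its density is increasing. Peres and Winkler [18] proved that heat-bath updates keep a monotone law monotone and lower it in the stochastic order $\preceq$. Omitting updates raises the final law. The same holds for block updates, which are limits of single-site updates.

If $\nu$ has increasing density $f$ and $\nu\preceq\nu'$, then $\|\nu\|_2\le\|\nu'\|_2$, because $\nu(f)\le\nu'(f)$. Also, conditioning on all spins except $\sigma_v$ and using the FKG inequality gives
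$$\operatorname{Cov}_\mu(f,\sigma_v)\ge c\,\mu(\nabla_vf)\qquad\text{for increasing }f.\tag{3}$$

**Nonreconstruction.** The marginals of $\mu_j^+$ and $\mu_j$ on depths greater than $M$ are at total variation distance tending to zero as $M\to\infty$, uniformly in $j$ [3, 8].

The first lemma adds one level by separating the root from its subtrees, as in the log-Sobolev recursions of [14, 19].

**Lemma 5.** *We have $t_{j+1}\le t_j+C$. The free dynamics on $T_j$ from a constant state has $L^4$ norm at most $2$ from time $t_j+C$ on. Moreover, $a_j\le t_j+C\ln h\le Ch$.*

*Proof.* Censoring the root gives $\nu_{j+1,t}\preceq\delta_+\otimes\nu_{j,t}^{\otimes b}$, so $\|\nu_{j+1,t_j}\|_2\le C$. The free law from all plus is dominated by $\nu_{j,t}$, so its norm at time $t_j$ is also at most $C$. Apply (2) and the spectral gap. ∎

The next lemma uses a comparison of Ding and Peres [7].

**Lemma 6.** *For the free dynamics from all plus, the following hold.*

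(a) *$r_j(t)$ is nondecreasing in $j$. Every vertex of height $j$ has $m_v(t)\ge r_j(t)$.*

(b) *For $j\ge l$, we have $r_j(t+s)\ge c_l\,r_j(t)e^{-\lambda_ls}$, where $c_l>0$.*

(c) *In $T_{k+d+j}$, choose one descendant at depth $k+d$ of each vertex at depth $k$. At time $t$, the configurations on the $b^k$ chosen subtrees dominate independent samples from a law within $Ct\theta^d$ of the free law on $T_j$ at time $t$. In equilibrium, they are dominated by independent samples from a law within $C\theta^d$ of $\mu_j$.*

*Proof.* Fix a vertex set $S$, and follow each update at $v\in S$ by a block update of $S^c\cup\{v\}$. The spins in $S$ then follow the Glauber dynamics of their marginal. By censoring, the true dynamics dominates this one on $S$. Taking $S$ to be the top levels, or a subtree, gives (a).

For (b), resample everything except the root at time $t$. The law becomes $(1+r_j(t)\sigma_o)\mu_j$. Comparing with the dynamics on the top $T_l$ gives
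$$r_j(t+s)\ge r_j(t)\,\mu_l(\sigma_oP_s\sigma_o).$$
The eigenvalue $\lambda_l$ has a nonconstant increasing eigenfunction $\phi$ [15]. By (3), $\mu_l(\phi\sigma_v)>0$ for some $v$. The FKG inequality conditioned on $\sigma_v$ gives $\mu_l(\phi\sigma_o)\ge\theta^{|v|}\mu_l(\phi\sigma_v)>0$. The spectral decomposition now proves (b).

For (c), let $S$ be the union of the chosen subtrees. Given the others, each subtree feels a field at its root of absolute value at most $\operatorname{artanh}(\theta^d)$. Replace these fields by their extreme values. ∎

## 4. Upper bound from the all-plus state: Proof of Theorem 3

Define the excess magnetization
$$e_j(v,t)=\nu_{j,t}(\sigma_v)-\mu_j^+(\sigma_v).$$
It is nonnegative and nonincreasing in $t$. We use two lemmas.

**Lemma 7.** *For every $\varepsilon>0$ there are $m,M$ and $\eta>0$ with the following property. If $t\ge t_j$ and $e_{j+m}(v,t)\le\eta$ for all $|v|\le M$, then $t_{j+m}\le t+(c_*+\varepsilon)m$.*

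**Lemma 8.** *Fix $M$ and $\eta>0$. All but $o(h)$ heights $y\le h$ satisfy*
$$e_y(v,a_y+h^{2/3})\le\eta\qquad\text{for all }|v|\le M.$$
*If $b\theta\le1$, this holds with $a_y$ replaced by $0$.*

*Proof of Theorem 3.* Put $c'=c_*+\varepsilon$ and
$$V_j=\max_{i\le j}\{a_i+(j-i)c'\}+h^{2/3}.$$
If $j+m$ satisfies Lemma 8, apply Lemma 7 at time $\max(t_j,V_{j+m})$. Since $V_{j+m}\ge V_j+c'm$, we get
$$t_{j+m}-V_{j+m}\le\max(t_j-V_j,\ c'm).$$
At each of the $o(h)$ other heights, this difference grows by at most $Cm$, by Lemma 5. Hence $t_j\le U_j+\varepsilon h+o(h)$ for every $\varepsilon>0$. When $b\theta\le1$, repeat the argument with every $a_i$ replaced by zero. ∎

### 4.1. Adding levels: Proof of Lemma 7

Let $s=(c_*+\varepsilon)m$, $N=b^m$, $\mu=\mu^+_{j+m}$ and $\nu=\nu_{j+m,t+s}=f\mu$. Censoring the depths less than $m$ gives
$$\nu_{j+m,t}\preceq\hat\nu:=\delta_+\otimes\nu_{j,t}^{\otimes N}.$$
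For large $m$, (1) therefore gives $\|f\|_4\le A:=C^N$.

Let $\rho$ be the law obtained by running the $N$ subtrees as independent free trees for time $s$, starting from $\nu_{j,t}^{\otimes N}$. With respect to $\pi=\mu_j^{\otimes N}$,
$$\|\rho\|_2^2\le(1+Ce^{-2\lambda s})^N\le2$$
for large $m$. Fix such an $m$.

Put $g=\min(f,2A^2)$, so that $\|f\|_2^2\le\nu(g)+1/4$. Let $\bar f$ and $\bar g$ be the conditional expectations under $\mu$ given the depths greater than $M$. The function $\bar g$ is increasing. Changing the spins of depth at most $M$ one at a time, and using (3), gives
$$\nu(g)-\nu(\bar g)\le2A^2\mu|f-\bar f|\le C_{m,M}\sum_{|v|\le M}\mu(\nabla_vf)\le C'_{m,M}\eta.$$

Let $\delta_M$ denote errors that tend to zero as $M\to\infty$, uniformly in $j$. Finite speed and nonreconstruction give
$$\nu(\bar g)\le\hat\nu P_s(\bar g)\le\rho(\bar g)+\delta_M\le\sqrt{2\pi(\bar g^2)}+\delta_M\le\sqrt2\,\|f\|_2+\delta_M.$$
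Choose $M$ large and then $\eta$ small. We obtain $\|f\|_2^2\le\sqrt2\|f\|_2+1$, and hence $\|f\|_2<2$. ∎

### 4.2. Screening the frozen parent: Proof of Lemma 8

Suppose first that $b\theta\le1$. Freeze depth $L$ at plus. By censoring, $e_y(v,t)$ is at most the equilibrium influence of this boundary on $v$, plus an error that tends to zero as $t\to\infty$ for fixed $L$. The influence tends to zero as $L\to\infty$, by uniqueness. This proves the lemma in that case.

Now let $b\theta>1$.

**Step 1: The plus phase.** Put $\varphi(x)=\operatorname{artanh}(\theta\tanh x)$. Under a boundary condition, the field exerted on $v$ by its descendants satisfies $x_v=\sum_w\varphi(x_w)$, summed over its children.

The function $\varphi$ is $\theta$-Lipschitz and strictly concave on $(0,\infty)$. So $x=b\varphi(x)$ has a unique positive solution $x_*$, and $b\varphi'(x_*)<1$. Fix $\vartheta\in(\varphi'(x_*),1/b)$, and choose $k_1=O(\ln h)$ with $(b\vartheta)^{k_1}\le h^{-3}$.

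Put $m_*=\tanh(x_*+x_*/b)$. With or without the frozen parent, the equilibrium magnetization at depth $k_1$ satisfies
$$|\langle\sigma_w\rangle-m_*|\le C\vartheta^{k_1}+\sum_{|v|=k_1}|x_v-x_*|.\tag{4}$$
Indeed, the magnetization is $1$-Lipschitz in each of these fields. When they all equal $x_*$, the field from the parent evolves downward by the contraction $z\mapsto\varphi(z+(b-1)x_*/b)$. Its fixed point is $x_*/b$, where its derivative is less than $\vartheta$.

**Step 2: Both dynamics are in the plus phase.** Let $X^0\le X^+$ be the dynamics on $T_y$ from all plus, without and with the frozen parent. We claim that there are $k,s_0=O(\ln h)$ such that, for $y>k$ and $|w|=k_1$,
$$\begin{aligned}
\mathbb EX_t^+(w)&\le m_*+Cb^{-k_1}h^{-3}&&(t\ge s_0),\\
\mathbb EX_t^0(w)&\ge m_*-Cb^{-k_1}h^{-3}&&(t\le a_{y-k}).
\end{aligned}\tag{5}$$

For the first bound, freeze depth $k_2=\lceil K\ln h\rceil$ at plus, with $K$ large. The fields converge geometrically to $x_*$ as we move up. Apply censoring, (2), the gap and (4).

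For the second, let $d$ be least with $\theta^d\le h^{-3}$, and put $k=k_2+d$. For $t\le a_{y-k}$, Lemma 6(c) shows that the chosen spins at depth $k$ dominate independent spins of mean $1/(2h)$. By censoring, $\mathbb EX_t^0(w)$ is at least the expected equilibrium magnetization with these independent spins as boundary.

The resulting fields at depth $k_2$ are independent. They take the values $\pm\gamma$, where $\gamma=\operatorname{artanh}(\theta^d)$, and have mean $\gamma/(2h)$. Let $u_i$ and $v_i$ be the mean and variance of a field $i$ levels higher. Then
$$v_i\le(b\theta^2)^i\gamma^2,\qquad |u_{i+1}-b\varphi(u_i)|\le Cv_i.$$
Since $\gamma^2=o(u_0)$, the mean grows geometrically until it is near $x_*$. This takes $O(\ln h)$ levels, and afterwards the mean converges geometrically to $x_*$. For large $K$ we get $\mathbb E|x_v-x_*|\le b^{-2k_1}h^{-3}$ at depth $k_1$. Now (4) proves (5).

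**Step 3: Agreement below the top.** Let $X'$ follow $X^+$ until time $s_0$ and then evolve without the frozen parent. Thus $X^0\le X'\le X^+$. A disagreement between $X'$ and $X^+$ first passes below depth $k_1$ at a ring of a child of a disagreeing vertex of that depth. By (5), the expected number of such rings up to time $a_{y-k}$ is $O(h^{-2})$.

Put $L=\lfloor h^{3/5}\rfloor$. Call $y$ *good* if $y>L$ and $a_y-a_{y-k}\le\sqrt h$. The sequence $a_y$ is nondecreasing and $O(h)$, so all but $o(h)$ heights are good. For good $y$, finite speed shows that $X'$ and $X^+$ agree at depth $L$ at time $a_y+s_0$, with probability $1-o(1)$. At that time, the law of $X'$ is dominated by the law of $X^0_{a_y}$.

**Step 4: Relaxing the top.** For $|v|\le M$, let
$$G=\mu_y^+(\sigma_v\mid\text{depth }L),\qquad H=\mu_y(\sigma_o\mid\text{depth }L).$$
After time $a_y+s_0$, censor all depths at least $L$. The remaining system mixes in time $O(L)$, so
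$$\mathbb EX^+_{a_y+h^{2/3}}(v)\le\mathbb EG(X^0_{a_y})+o(1).$$

Both $G$ and $H$ are increasing functions of the fields at depth $M$, which lie in $[-b\beta,b\beta]$. The partial derivatives of $G$ are at most one, and those of $H$ are at least some $c_M>0$. Thus $H/c_M-G$ is increasing. Since $X^0_{a_y}\succeq\mu_y$, censoring gives
$$\mathbb EG(X^0_{a_y})-\mu_y(G)\le c_M^{-1}\mathbb EH(X^0_{a_y})\le c_M^{-1}r_y(a_y)=o(1).$$
Finally, nonreconstruction gives $\mu_y(G)=\mu_y^+(G)+o(1)=\mu_y^+(\sigma_v)+o(1)$. ∎

## 5. Proof of the lower bounds in Theorems 1 and 2

Fix a small $\varepsilon>0$, and put $k=\lfloor\varepsilon h\rfloor$ and $h'=h-2k$. Let $t=\max(t_{h'}+C,U_{h'})$. By Theorem 3, $t=U_{h'}+o(h)$. By Lemma 5, the density $f$ of the free dynamics on $T_{h'}$ from all plus satisfies $\|f\|_4\le2$ at time $t$.

Fix $l$. Take an index attaining the maximum in $U_{h'}$, and let $i$ be the larger of that index and $l$. Then $0\le t-a_i\le(h'-i)c_*+o(h)$. Lemma 6(b) gives
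$$b^{(h'-i)/2}r_i(t)\ge\exp\big(-(\lambda_l-\lambda)c_*h-o(h)\big).$$
Since $l$ is arbitrary, $\max_i b^{(h'-i)/2}r_i(t)\ge e^{-o(h)}$.

The sum of the spins of height $i$ has equilibrium variance $O(b^{h'-i})$. Its mean at time $t$ is at least $b^{h'-i}r_i(t)$. Therefore $\|f-1\|_2\ge e^{-o(h)}$, and
$$\|f-1\|_1\ge\frac{\|f-1\|_2^3}{\|f-1\|_4^2}\ge e^{-o(h)}.$$
So the increasing event $\{f>1\}$ exceeds its equilibrium probability by at least $e^{-o(h)}$.

Apply Lemma 6(c) in $T_h$ with $d=k$, and count the chosen subtrees in which this event occurs. The errors $Ch\theta^k$ and the relative fluctuations $b^{-k/2}$ are exponentially small in $h$. Hence the dynamics on $T_h$ is at distance $1-o(1)$ from equilibrium at time $t$. Also, by Lemma 6(a),
$$\sum_{v\in T_h}m_v(t)^2\ge b^{2k}e^{-o(h)}>1.$$

For $i>h'$, Lemma 5 gives $a_i\le t_{h'}+C\varepsilon h$. Thus $t\ge U_h-C\varepsilon h$. Letting $\varepsilon\to0$ shows that $t_{\rm mag}$, and the mixing time at any fixed accuracy, are at least $U_h-o(h)$.

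Conversely, both are at most $\hat t_h+O(1)$, by the gap and the bound on $\operatorname{Var}(\Lambda_\psi)$. Since $U_h\ge c_*h$, Theorems 3 and 4 now imply Theorems 1 and 2. ∎

## 6. Upper bound from an arbitrary state: Proof of Theorem 4

Put $t_*=C+\max_{j\le h}t_j$, with $C$ as in Lemma 5, and put $m=\lfloor h^{1/5}\rfloor$.

**Lemma 9.** *For $j+m\le h$,*
$$\hat t_{j+m}\le\max(\hat t_j,\ t_*+2h^{4/5})+C\ln h.$$

By (2), $\hat t_j\le C(j+1)$. Iterating Lemma 9 at most $h/m$ times therefore proves Theorem 4.

For the rest of the proof, fix $j$ and set
$$t^\circ=t_*+h^{4/5},\qquad t'=\max(\hat t_j,t_*+2h^{4/5}),\qquad t=t'+C_0\ln h,$$
where $C_0$ is a large constant. All three times are $O(h)$.

### 6.1. Forcing updates

Let $S$ be a vertex set. An *assignment* $\zeta$ gives a spin to each ring of $S$ in $[0,s]$.

**Lemma 10.** *Let $\Phi(\zeta)\ge0$ depend on $\zeta$ and on any randomness other than the marks of those rings. Let $\zeta^0$ be the assignment produced by a heat-bath dynamics using those marks. Then*
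$$\mathbb E\max_\zeta\Phi(\zeta)\le e^{C|S|s}\big(\mathbb E\,\Phi(\zeta^0)^{5/4}\big)^{4/5}.$$

*Proof.* Let $N_S$ be the number of these rings. Given everything except their marks, each assignment equals $\zeta^0$ with probability at least $\kappa^{N_S}$. So the left side is at most $\mathbb E[\kappa^{-N_S}\Phi(\zeta^0)]$. Apply Hölder's inequality, using that $N_S$ is Poisson. ∎

We say that $Z$ is a version of a dynamics $X$ *forced at $S$* if it has the same initial state, rings and marks, follows the same rule off $S$, and changes at vertices of $S$ only at their rings. Lemma 10 gives
$$\mathbb P(Z_s\in A)\le e^{C|S|s}\,\|\operatorname{law}(X_s)\|_2^{4/5}\,\pi(A)^{2/5},\tag{6}$$
where $\pi$ is any reference measure and the norm is taken with respect to it.

### 6.2. Gates and forests

Call the $N=b^{m-1}$ vertices at depth $m-1$ of $T_{j+m}$ *gates*. Below each gate is a forest $F$ of $b$ copies of $T_j$. The *top* consists of the gates and their ancestors.

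Let $X$ be the dynamics from an arbitrary state. On each forest, run two more processes $X^-$ and $X^+$, from all minus and all plus. They use the same rings and marks as $X$, and see the same gate spin, but they do not influence the gate. We call $X^-$ the *shadow*.

Put $R'=\lfloor h^{1/3}\rfloor$. Let $\mathcal G$ be the event that $X^-$ and $X^+$ agree within distance $R'$ of the roots of $F$ throughout $[t^\circ,t]$.

Fix the rings and marks of one gate. Its *transcript* $\omega$ records, at each gate ring up to time $t$, the spins of $X$ at the roots of $F$ and the new gate spin. A *policy* chooses each new gate spin from the transcript so far, including the current root spins. It must respect marks that force plus or minus.

Given $\omega$, the law of the rings and marks in $F$ does not depend on the policy. It is obtained by prescribing the gate trajectory and conditioning on the recorded root spins. Let $\eta(\omega)$ be the total mass of the positive part of
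$$\mathbb P(X_t|_F\in\cdot\mid\omega)-\mathbb P(X_t^-\in\cdot\,,\ \mathcal G\mid\omega).$$

**Lemma 11.** *Except on an event of probability $e^{-ch^{1/4}}$ for the rings and marks of the gate, every initial state and every policy satisfy $\mathbb E\,\eta(\omega)\le e^{-ch^{1/4}}$.*

We prove this in Section 7.

### 6.3. Replacing forests by shadows: Proof of Lemma 9

Condition on the rings and marks of the top. The transcripts then determine the trajectory of the top. Given all transcripts, the forests are independent, each with the conditional law described above. Write $\eta_g$ and $\mathcal G_g$ for the quantities at gate $g$.

For every set $S$ of gates,
$$\mathbb E\prod_{g\in S}\eta_g\le e^{-c|S|h^{1/4}}.$$
To see this, let $V_g$ be the maximum over policies of the expected final $\eta_g$, given the transcript of $g$ so far. Reveal the gate rings in chronological order. Each ring changes only one factor of $\prod_{g\in S}V_g$, and cannot increase its conditional mean. So the product is a supermartingale. Its initial factors depend on the rings and marks of different gates, and Lemma 11 bounds their means.

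Split the conditional law of each forest into the positive part defining $\eta_g$ and the remainder. The remainder is at most the law of the shadow on $\mathcal G_g$. Expand the product over the gates. The terms with more than $k$ positive parts have expected total mass at most $(Ne^{-ch^{1/4}})^{k+1}\le e^{-k}$. Hence
$$\mathbb P(X_t\in A)\le e^{-k}+\sum_{|S|\le k}\mathbb P\big(X_t^S\in A,\ \mathcal G_g\text{ for all }g\notin S\big).\tag{7}$$
Here $X^S$ is $X$ with every forest outside $S$ replaced by its shadow.

We bound each term using an auxiliary system. Detach the forests of $S$ and let them evolve freely from their original states. In their place, attach new forests started from all minus, with fresh rings and marks. On this new tree, let $Y$ consist of the top and all the shadows. Each new forest is its own shadow.

Force at the top and at all forest roots, and compare with the dynamics in which all edges above the forests are deleted. By (6) and Lemma 5,
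$$\mathbb P(Y_{t^\circ}\in A)\le e^{CNh}\mu_{j+m}(A)^{2/5}.$$
Thus $\|\operatorname{law}(Y_{t^\circ})\|_{3/2}\le e^{CNh}$. Let $\hat Y$ be the ordinary dynamics started from $Y_{t^\circ}$ at time $t^\circ$. Since $t-t^\circ\gg\ln(Nh)$, (2) gives $\|\operatorname{law}(\hat Y_t)\|_2\le2$.

If $\mathcal G_g$ holds for all $g\notin S$, then every gate sees the root spins of its shadow throughout $[t^\circ,t]$. On that event, $Y_t=\hat Y_t$.

The detached forests are independent of $\hat Y$, and each has $L^2$ norm at most $2^b$ because $t\ge\hat t_j$. Putting them back in place of the new forests gives a law of norm at most $C^{k+1}$ with respect to $\mu_{j+m}$.

Now apply Lemma 10 at the gates of $S$ and the roots of their forests, with $\zeta^0$ taken from the auxiliary system. It bounds each term in (7) by $e^{C(k+1)h}\mu_{j+m}(A)^{2/5}$. There are at most $(N+1)^k$ terms, so
$$\mathbb P(X_t\in A)\le e^{-k}+e^{C(k+1)h}\mu_{j+m}(A)^{2/5}.$$

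Choose $k=\lfloor(C'h)^{-1}\ln(1/\mu_{j+m}(A))\rfloor$ with $C'$ large. We get
$$\mathbb P(X_t\in A)\le C\mu_{j+m}(A)^{c/h},$$
which is trivial when $k=0$. Applied to the level sets of the density, this gives $\|\operatorname{law}(X_t)\|_{1+c/(2h)}\le C$. A further time $C\ln h$ completes the proof, by (2). ∎

## 7. Analysis of one forest: Proof of Lemma 11

In this section, depths are measured from the roots of $F$. Norms refer to $\pi=\mu_j^{\otimes b}$, and $P_s$ is the free semigroup. A *drive* is a trajectory of the gate spin that does not anticipate the rings and marks of $F$. We write $P_s^\pm$ for the semigroups with constant drive. Their equilibrium measures are within constant factors of $\pi$.

### 7.1. Hybrid configurations

A *pair function* is a function $d(x,x')\ge0$, defined for $x\le x'$, that vanishes on the diagonal and satisfies
$$d(x,x'')\le d(x,x')+d(x',x'')\qquad(x\le x'\le x'').$$
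Put
$$d_v(x)=d(x^{v-},x^{v+}),\qquad [d]_p=\max_v b^{|v|/2}\|d_v\|_p.$$
For coupled processes started from $x$ and $x'$ with a common drive, define
$$Q_sd(x,x')=\sup_{\text{drives}}\mathbb E\,d(X_s,X_s').$$
Define $Q_s^\pm d$ in the same way with constant drive. These are again pair functions.

Order $F$ by depth-first search, one tree at a time. For coupled processes $X\le X'$, let the *hybrid* $Z^w$ equal $X'$ before $w$ and $X$ from $w$ on. Then
$$d(X_s,X_s')\le\sum_w\mathbf 1\{X_s(w)\ne X'_s(w)\}\,d_w(Z_s^w).\tag{8}$$
Every edge between the two parts of the hybrid meets the search path to $w$. Thus $Z^w$ is a version of the free dynamics forced at the roots and within distance one of that path.

Call a random configuration $Z$ *light* if $\mathbb P(Z\in A)\le e^{Ch^2}\pi(A)^{2/5}$ for all $A$. Markov's inequality then gives
$$\mathbb P\big(|g(Z)|>y\|g\|_{h^3}\big)\le y^{-ch^3}\qquad(y\ge2).\tag{9}$$
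This permits union bounds over $e^{O(h)}$ functions.

Start the two processes from $x^{u-}$ and $x^{u+}$, and search from $u$. Write $l=\operatorname{dist}(u,w)$. The probability $k_{uw}(x)$ of a disagreement at $w$ at time $s$ is at most $s^l/l!$. By (8), Hölder's inequality and Lemma 10, for every $q>1$,
$$(Q_sd)_u\le\sup_{\text{drives}}\sum_w k_{uw}^{1-1/q}e^{Cs(1+l)/q}g_w,\qquad
g_w(x)=\max_\pm\big(P_sd_w^{5q/4}\big)^{4/(5q)}(x^{u\pm}).\tag{10}$$
For $Q_s^\pm$, the same bound holds without the supremum. Prescribing one spin increases any $L^p$ norm by at most a constant factor.

**Lemma 12.** *There is a constant $s_1$ such that, for $p\ge2$ and $s\le s_1$,*
$$\|(Q_sd)_u\|_p\le C\sum_w b^{-2\operatorname{dist}(u,w)}\|d_w\|_p.$$
*For $s=s_1$, the norm on the left may be replaced by the $L^{2p}$ norm.*

*Proof.* Take $q=6/5$ in (10). The factorial absorbs the exponential factor. Choose $e^{\alpha s_1}\ge5$. Then (1) shows that $P_{s_1}$ is a contraction from $L^{2p/3}$ to $L^{4p/3}$. ∎

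The kernel $b^{-2\operatorname{dist}(u,w)}$ is bounded on $\ell^2$ and in the weighted maximum norm defining $[d]_p$. Apply the gap, and then apply Lemma 12 repeatedly to pair functions of the form $|g(x)-g(x')|$. We obtain
$$\Big(\sum_u\|\nabla_uP_s^\pm\Lambda_\psi\|_p^2\Big)^{1/2}\le p^Ce^{-\alpha s}|\psi|\qquad(p\ge2,\ s\ge C\ln p).\tag{11}$$

### 7.2. Contraction

**Lemma 13.** *There are constants $s,p,R$ such that every pair function satisfies $[Q_s^\pm d]_p\le[d]_p/4$ and*
$$b^{|u|/2}\|(Q_sd)_u\|_p\le[d]_p/4\qquad\text{for }|u|>R.$$

*Proof.* Normalize $[d]_p=1$. Let $s$ be large, and take $q=s^2$ and $p=2q$ in (10). By (1), $\|g_w\|_{2p}\le Cb^{-|w|/2}$.

Let $r=\lceil Ks\rceil$, with $K$ a large constant. By finite speed, the terms with $l>r$ contribute at most $e^{-s}b^{-|u|/2}$ in $L^p$.

There are $e^{O(s)}$ remaining terms. Their exponential factors are bounded, and
$$k_{uw}^{1-1/q}\le e\,k_{uw}+e^{-s^2/2},\qquad \Big\|\max_{w:\,l\le r}b^{|w|/2}g_w\Big\|_{2p}\le C.$$
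By Hölder's inequality, it suffices to make the $L^{2p}$ norm of
$$\Sigma_u=\sum_{w:\,l\le r}b^{(|u|-|w|)/2}k_{uw}$$
small, after taking the supremum over the allowed drives.

First take a constant drive. Let $z$ be the ancestor of $u$ at distance $i=\min(r,|u|)$. Put $\psi_w=b^{(|u|-|w|)/2}$ on the subtree of $z$ down to depth $|u|+r$, and zero elsewhere. Then
$$\Sigma_u\le\nabla_uP_s^\pm\Lambda_\psi,\qquad |\psi|^2\le(2r+1)b^i.$$
By symmetry, the $b^i$ vertices of that subtree at depth $|u|$ contribute equally to (11). Hence
$$\|\Sigma_u\|_{2p}\le(2p)^Ce^{-\alpha s}\sqrt{2r+1}.$$
This tends to zero as $s\to\infty$, which proves the first assertion.

Now fix $s$. For $|u|>R$, finite speed shows that changing the drive changes $\Sigma_u$ by an amount tending uniformly to zero as $R\to\infty$. This proves the second assertion. ∎

Fix these $s,p,R$. Let
$$W(x,x')=\sum_vb^{-|v|/2}\mathbf 1\{x_v\ne x_v'\},\qquad W_n=W(X_{ns},X'_{ns}).$$
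Let $\tau$ be the first $n\ge0$ with a disagreement at depth at most $R$ at time $ns$. Define
$$d^*(x,x')=\sup_{\text{drives}}\mathbb E\sum_{n=0}^{\tau}2^nW_n.$$
This is subadditive, since $W$ is additive along ordered triples and the outer pair has the smallest $\tau$.

Let $d^{(k)}$ be the same function with the sum restricted to $n\le k$. For $|u|\le R$, we have $d_u^{(k)}=b^{-|u|/2}$. For the other vertices,
$$d_u^{(k+1)}\le b^{-|u|/2}+2(Q_sd^{(k)})_u.$$
Lemma 13 gives $[d^{(k+1)}]_p\le1+[d^{(k)}]_p/2$. Therefore $[d^*]_p\le2$.

### 7.3. Agreement near the roots

**Lemma 14.** *Except on an event of probability $e^{-ch^{1/4}}$ for the rings and marks of the gate, every initial state and every policy satisfy $\mathbb P(\mathcal G^c)\le e^{-ch^{1/4}}$.*

*Proof.* Let $\underline X$ start from all minus with drive minus, and let $\overline X$ start from all plus with drive plus. They sandwich every driven process. From time $t_*$ on, their laws have $L^2$ norm at most $C$.

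Put $L=\lfloor\sqrt h\rfloor$. Let $u\ge t_*+2Ls$, and let $E$ be an event determined by time $u-2Ls$ with $\mathbb P(E)\ge e^{-h^{1/3}}$. We first show that every pair function satisfies
$$\mathbb E[d(\underline X_u,\overline X_u)\mid E]\le C[d]_p.\tag{12}$$

Let $Y^i$ follow $\underline X$ until time $u-is$ and use drive plus afterwards. At time $u$,
$$\underline X_u=Y^0_u\le Y^1_u\le\dots\le Y^L_u\le\overline X_u.$$
By (2), the law of $\underline X$ conditioned on $E$ has bounded $L^2$ norm from time $u-Ls$ on.

For $i<L$, the processes $Y^i$ and $Y^{i+1}$ leave a common state, use different drives for time $s$, and then use drive plus for time $is$. Put $d'=(Q_s^+)^id$. The proof of Lemma 12, searching now from the roots, gives
$$\mathbb E[d(Y^i_u,Y^{i+1}_u)\mid E]\le C\sum_wb^{-2|w|}\|d'_w\|_2\le C4^{-i}[d]_p.$$

For the last pair, put $d''=(Q_s^+)^Ld$. Lemmas 12 and 13 give $[d'']_{h^3}\le h^C4^{-L}[d]_p$.

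The hybrids of $\underline X$ and $\overline X$ at time $u-Ls$ are light. Indeed, deleting the edges that meet the search path leaves $O(h)$ isolated vertices and complete trees, each with a constant initial state. Apply (6) to the dynamics on this graph, using Lemma 5.

Also, $\mathbb EW(\underline X,\overline X)\le C\sqrt h$ at that time, since $W$ is a difference of linear functions. By (8) and (9),
$$\mathbb E\,d(Y_u^L,\overline X_u)\le h^C4^{-L}[d]_p.$$
Dividing by $\mathbb P(E)$ and summing over the pairs proves (12).

A *pause* is an interval of length $n_0s$ that starts with a gate ring forcing minus and contains no further gate ring. Given a pause starting at $u$, take the pair $(\underline X_u,\overline X_u)$ and continue it with the actual drive. This pair sandwiches $X^-$ and $X^+$. Measure $\tau$ and $W_n$ from the end of the pause. By (12) and Lemma 13,
$$\mathbb E\Big[\sum_{n=0}^{\tau}2^nW_n\ \Big|\ E\Big]\le C\big[(Q_s^-)^{n_0}d^*\big]_p\le C4^{-n_0}.\tag{13}$$
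When $\tau<\infty$, we have $W_\tau\ge b^{-R/2}$. So we may fix the constant $n_0$ so that $\mathbb P(\tau<\infty\mid E)\le1/2$.

Starting at $t_*$, take $J=\lfloor h^{1/4}\rfloor$ consecutive blocks of length $5Ls$. They end before $t^\circ$. Except with probability $Je^{-cL}$, every block has a pause starting in its third fifth. Fix one such pause in each block, and say that it *succeeds* if $\tau\ge L$. This is decided by the end of the block.

Apply (13) with $E$ the event that all earlier pauses fail. The probability that all $J$ fail is at most $\max(2^{-J},e^{-h^{1/3}})$.

Suppose that a pause succeeds, but a disagreement occurs at depth at most $2R'$ at some step $n\ge L$. The first such $n$ is at most $\tau$ and has $2^nW_n\ge2^Lb^{-R'}$. By (13) with $E$ the whole space, this has probability at most $Cb^{R'}2^{-L}$.

Finally, finite speed prevents a disagreement from climbing from depth $2R'$ to depth $R'$ between two steps, except with total probability $e^{-R'}$ up to time $t$. Summing these probabilities proves the lemma. ∎

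### 7.4. Deep disagreements: Completing the proof of Lemma 11

Assume that the gate satisfies Lemma 14, has at most $Ch$ rings in $[0,t]$, and has at most $h^{1/4}$ rings in $[t',t]$. These conditions fail with probability at most $e^{-ch^{1/4}}$.

For a suitable set $A$ of pairs of transcripts and configurations,
$$\mathbb E\,\eta(\omega)=\mathbb P((\omega,X_t)\in A)-\mathbb P((\omega,X_t^-)\in A,\ \mathcal G).$$
Let $\omega'$ be the transcript up to time $t'$. Let $G_{\omega'}(z)$ be the probability of ending in $A$ if the forest is restarted from $z$ at time $t'$ and the policy continues. On $\mathcal G$, the shadow produces the same root spins as $X$. Therefore
$$\mathbb E\,\eta(\omega)\le\mathbb E\big[G_{\omega'}(X_{t'})-G_{\omega'}(X^-_{t'})\big]+\mathbb P(\mathcal G^c).\tag{14}$$

**Step 1: The test function has a small gradient.** Put $\psi_v(\omega')=\|\nabla_vG_{\omega'}\|_{h^3}$. We claim that
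$$|\psi(\omega')|\le e^{Ch^{1/4}}.\tag{15}$$
Write $G_{\omega'}$ as a sum over the at most $e^{Ch^{1/4}}$ continuations of the transcript. Each summand has a deterministic drive and takes values in $[0,1]$. Compute it backward from time $t$, and put $M_q(g)^2=\sum_v\|\nabla_vg\|_q^2$.

The last unit of time contains an interval of length $1/h$ with no gate ring. At its start, the function has the form $P^\pm_{1/h}g$ with $0\le g\le1$. By the spectral theorem, $M_2\le C\sqrt h$.

Going back a further time $s_1$, a change at $u$ either changes the final configuration of that step or changes a recorded root spin. Lemma 12 bounds the first effect. The second has probability at most $s_1^{|u|}/|u|!$, which is square-summable over $u$. Hence the new function satisfies
$$M_{2q}(g_{\rm new})\le C\big(M_q(g)+1\big).$$
A shorter step gives the same bound with $q$ on the left. For large $C_0$, we reach time $t'$ with $M_{h^3}\le h^C$. Summing over the continuations proves (15).

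The hybrids of $X^-_{t'}$ and $X_{t'}$ are light, by (6) and because $t'\ge\hat t_j$. There are $e^{O(h)}$ vertices and transcripts. So (8) and (9) give, except with probability $e^{-ch^3}$,
$$G_{\omega'}(X_{t'})-G_{\omega'}(X^-_{t'})\le\sum_v\psi_v(\omega')\big(X^+_{t'}(v)-X^-_{t'}(v)\big).\tag{16}$$
On $\mathcal G$, only vertices with $|v|>R'$ contribute.

**Step 2: Separating the transcript from the deep disagreements.** Put $t''=t'-\delta R'$, where $\delta>0$ is a small constant. Define two modified evolutions on $[t'',t']$.

- Run $X$ with the true rings and marks at depths at most $R'/2$, and with fresh ones below. Call its transcript $\tilde\omega$.
- Run the free dynamics from $X^\pm_{t''}$ with the true rings and marks at depths greater than $R'/2$, and with another fresh set above. Call the results $\tilde X^\pm$.

These two evolutions are independent given the history up to $t''$. By finite speed, except with probability $e^{-R'}$, we have $\tilde\omega=\omega'$ and $\tilde X^\pm=X^\pm_{t'}$ at all depths greater than $R'$.

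Put $\tilde\psi=\psi(\tilde\omega)$. The left side of (16) is always at most one, and $\tilde X^+\ge\tilde X^-$. Thus (14), (16) and Lemma 14 give
$$\mathbb E\,\eta(\omega)\le e^{-ch^{1/4}}+\mathbb E\Big[P_{\delta R'}\Lambda_{\tilde\psi}(X^+_{t''})-P_{\delta R'}\Lambda_{\tilde\psi}(X^-_{t''})\Big].$$

For each of the $e^{O(h)}$ possible vectors $\psi$, the function $\Lambda_\psi$ has mean zero under $\pi$. By (1), the gap and (15),
$$\|P_{\delta R'}\Lambda_\psi\|_{h^3}\le h^Ce^{-\alpha\delta R'}|\psi|\le e^{-ch^{1/3}}.$$
The configurations $X^\pm_{t''}$ are light, by (6) and Lemma 5. By (9) and a union bound, the last expectation is at most $Ce^{-ch^{1/3}}$. This proves Lemma 11, and with it Theorem 4. ∎

## 8. Conclusions

On the regular tree, the Ising Glauber dynamics has cutoff at every temperature at which its relaxation time is bounded. Our bound on the window is only $o(h)$, whereas the window is bounded at very high temperature [13]. We also do not know whether $U_h=c_*h+o(h)$ beyond uniqueness, or whether the retreat of the plus phase can delay mixing at first order. Finally, the proof uses a uniform log-Sobolev inequality, so it does not cover the critical point $b\theta^2=1$.

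## References

1. I. Benjamini, G. Kalai and O. Schramm (1999). Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS* **90**, 5–43.
2. N. Berger, C. Kenyon, E. Mossel and Y. Peres (2005). Glauber dynamics on trees and hyperbolic graphs. *Probab. Theory Related Fields* **131**, 311–340.
3. P. Bleher, J. Ruiz and V. Zagrebnov (1995). On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. *J. Stat. Phys.* **79**, 473–482.
4. F. M. Dekking and B. Host (1991). Limit distributions for minimal displacement of branching random walks. *Probab. Theory Related Fields* **90**, 403–426.
5. P. Diaconis and L. Saloff-Coste (1996). Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **6**, 695–750.
6. J. Ding, E. Lubetzky and Y. Peres (2010). Mixing time of critical Ising model on trees is polynomial in the height. *Comm. Math. Phys.* **295**, 161–207.
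7. J. Ding and Y. Peres (2011). Mixing time for the Ising model: a uniform lower bound for all graphs. *Ann. Inst. Henri Poincaré Probab. Stat.* **47**, 1020–1028.
8. W. Evans, C. Kenyon, Y. Peres and L. Schulman (2000). Broadcasting on trees and the Ising model. *Ann. Appl. Probab.* **10**, 410–433.
9. S. Ganguly, E. Lubetzky and F. Martinelli (2015). Cutoff for the East process. *Comm. Math. Phys.* **335**, 1287–1322.
10. D. Levin, M. Luczak and Y. Peres (2010). Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. *Probab. Theory Related Fields* **146**, 223–265.
11. E. Lubetzky and A. Sly (2013). Cutoff for the Ising model on the lattice. *Invent. Math.* **191**, 719–755.
12. E. Lubetzky and A. Sly (2014). Cutoff for general spin systems with arbitrary boundary conditions. *Comm. Pure Appl. Math.* **67**, 982–1027.
13. E. Lubetzky and A. Sly (2017). Universality of cutoff for the Ising model. *Ann. Probab.* **45**, 3664–3696.
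14. F. Martinelli, A. Sinclair and D. Weitz (2004). Glauber dynamics on trees: boundary conditions and mixing time. *Comm. Math. Phys.* **250**, 301–334.
15. Ş. Nacu (2003). Glauber dynamics on the cycle is monotone. *Probab. Theory Related Fields* **127**, 177–185.
16. F. Pedrotti and J. Salez (2025). A new cutoff criterion for non-negatively curved chains. arXiv:2501.13079.
17. F. Pedrotti and J. Salez (2026). The local product condition implies cutoff. arXiv:2607.05345.
18. Y. Peres and P. Winkler (2013). Can extra updates delay mixing? *Comm. Math. Phys.* **323**, 1007–1016.
19. P. Tetali, J. C. Vera, E. Vigoda and L. Yang (2012). Phase transition for the mixing time of the Glauber dynamics for coloring regular trees. *Ann. Appl. Probab.* **22**, 2210–2239.
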